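\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\oma}{\omega^a}
\newcommand{\omb}{\omega^b}
\newcommand{\Oma}{\Omega^a}
\newcommand{\Omb}{\Omega^b}
\newcommand{\Oep}{\Omega^\varepsilon}
\newcommand{\qep}{q^\varepsilon}
\newcommand{\tep}{\tau^\varepsilon}
\newcommand{\pep}{p^\varepsilon}
\newcommand{\tp}{\tilde p}
\newcommand{\eaep}{e^{a\varepsilon}}
\newcommand{\ebep}{e^{b\varepsilon}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Aaep}{\mathcal{A}^{a\varepsilon}}
\newcommand{\Abep}{\mathcal{A}^{b\varepsilon}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ouep}{\overline{u}^{\varepsilon}}
\newcommand{\ouaep}{\overline{u}^{a\varepsilon}}
\newcommand{\oubep}{\overline{u}^{b\varepsilon}}
\newcommand{\oz}{\overline{z}}
\newcommand{\op}{\overline{p}}
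\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}
\title{\bf Junction of an elastic plate and an elastic beam\\
for arbitrary thickness, radius and stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} - A linearly elastic beam of small radius $r$ stands on a plate of
small thickness $\ep$, whose elasticity tensor carries a factor $k$. Gaudiello, Monneau,
Mossino, Murat and Sili found the limit of this structure when $r\gg\ep^2$, and asked whether
this restriction is needed. We find the limit of both bodies when $\ep$ and $r$ tend to zero,
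with no relation at all between $\ep$, $r$ and $k$. The six junction conditions are replaced by
an elastic law, whose $6\times6$ compliance matrix is the sum of a rigid punch term and of a
logarithmic term. The earlier limit problems are valid if and only if
$r/\ep^3+k/r\to+\infty$.

\tableofcontents

\section{Introduction}

Let $\oma$ and $\omb$ be bounded, connected, regular open subsets of $\R^2$, placed in such a
way that $0\in\omb$ and
\begin{equation}\label{center}
\int_{\oma}x_1\,dx'=\int_{\oma}x_2\,dx'=\int_{\oma}x_1x_2\,dx'=0,\qquad x'=(x_1,x_2).
\end{equation}
The thickness $\ep$ runs through a sequence tending to zero. With it are given a radius
$r=r^\ep>0$, which also tends to zero, and an arbitrary number $k=k^\ep>0$. The beam
$\Omega^{a\ep}=r\oma\times(0,1)$ is glued to the plate $\Omega^{b\ep}=\omb\times(-\ep,0)$ along
$J^\ep=r\oma\times\{0\}$, and $\Oep$ is the union of these three sets. We study the solution of
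\begin{equation}\label{thin}
\overline U^\ep\in Y^\ep,\quad\forall U\in Y^\ep,\quad
\int_{\Oep}[A^\ep e(\overline U^\ep),e(U)]\,dx
=\int_{\Oep}\big(F^\ep\cdot U+[G^\ep,e(U)]\big)\,dx+\int_{\partial\Oep}H^\ep\cdot U\,dS,
\end{equation}
with the following notation:
\begin{itemize}
\item $Y^\ep$ is the space of the fields in $(H^1(\Oep))^3$ that vanish on $r\oma\times\{1\}$
and on $\partial\omb\times(-\ep,0)$;
\item $e(U)$ is the symmetric part of $\nabla U$, and $[\cdot,\cdot]$ is the scalar product of
matrices;
\item $A^\ep=A^a$ in the beam and $A^\ep=kA^b$ in the plate, where $A^a$ and $A^b$ are constant
coercive linear maps of the space of symmetric $3\times3$ matrices into itself (they need not
be isotropic, nor self-adjoint);
\item $F^\ep$, $G^\ep$ and $H^\ep$ are square integrable.
\end{itemize}

This is the problem of Gaudiello, Monneau, Mossino, Murat and Sili \cite{GMnote,GM}. Assuming
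that $r/\ep^2\to+\infty$, they obtained three limit problems, according to the limit $q$ of
\[
\qep=\frac{k\ep^3}{r^2}.
\]
For $0<q<+\infty$, a beam and a plate are linked by six junction conditions. For $q=+\infty$,
the beam is clamped at its foot. For $q=0$, the plate is fixed vertically at the origin, and
the beam is not seen in their normalization. In \cite[Remark 1]{GM} they left open whether the
assumption on $r/\ep^2$ is technical.

We identify the limit for all the values of the three parameters, each body being described at
its own scale (Theorem \ref{main}). There is a single limit problem, in which the junction
acts as a spring with six degrees of freedom. It has the following consequences.
\begin{itemize}
\item The theorem of \cite{GM} is true if and only if
\begin{equation}\label{sharp}
\frac{r}{\ep^3}+\frac kr\to+\infty
\end{equation}
(Corollary \ref{cor1}). For finite $q$, this means $r\gg\ep^3$. For comparable materials,
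it is no restriction.
\item If $0<q<+\infty$ and $r$ is of order $\ep^3$, four of the six junction conditions give
way to an elastic coupling. They are lost if $r\ll\ep^3$ (Corollary \ref{cor2}).
\item The case $q=0$ splits into several regimes for the beam, even when $r\gg\ep^2$. For
$k=1$ there are four critical radii in all, two of which involve a logarithm
(Remark \ref{thresholds}).
\end{itemize}
The proof takes the traction on $J^\ep$ as the main unknown. The response of the plate to this
traction is split by a horizontal Fourier transform. The low frequencies give the
Kirchhoff-Love plate, and the high ones give the spring.

For general accounts of multi-structures, see \cite{Ci,KMM,Le}. We use the functional setting
of Murat and Sili \cite{MS} and of \cite{GM}. The closest later work is that of Blanchard and
Griso \cite{BG}, in nonlinear elasticity. They dispense with the assumption $r\gg\ep^2$ for
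isotropic materials, parameters which are powers of each other and satisfy $\qep=1$, and a
circular rod that goes through the whole thickness of the plate. Here, as in \cite{GM}, the
beam only touches the upper face, which it can indent; this is the origin of the threshold
$\ep^3$. Springs given by capacities in a half-space were found by Casado-D\'{\i}az,
Luna-Laynez and Murat \cite{CLM}, for a beam fixed on a small part of one end. Logarithmic
terms were studied by Buttazzo, Cardone and Nazarov \cite{BCN} for a plate fixed on an area
whose diameter is comparable to its thickness, and by Bunoiu, Cardone and Nazarov \cite{BuCN}
for scalar junction problems. Nazarov proved Korn inequalities for plates and rods of comparable
thickness in \cite{Na1}, and constructed asymptotic expansions for a homogeneous isotropic
plate with attached rods in \cite{Na2}.

\section{The result}

The indices $\alpha,\beta$ run over $\{1,2\}$. The letter $C$ stands for constants independent
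of $\ep$, and $\ep$ is always taken small enough.

\subsection{The problem in the fixed domains}

Let $\Oma=\oma\times(0,1)$ and $\Omb=\omb\times(-1,0)$. Let $Y^a$ be the space of the fields in
$(H^1(\Oma))^3$ vanishing on $\oma\times\{1\}$, and $Y^b$ the space of the fields in
$(H^1(\Omb))^3$ vanishing on $\partial\omb\times(-1,0)$. With $U\in Y^\ep$ we associate
\[
u^a(x)=(r^2U_1,r^2U_2,rU_3)(rx',x_3),\qquad
u^b(x)=\sqrt{k\ep}\,(U_1,U_2,\ep U_3)(x',\ep x_3).
\]
The image $\mathcal Y^\ep$ of $Y^\ep$ consists of the pairs in $Y^a\times Y^b$ such that
\begin{equation}\label{tc}
\sqrt{\qep}\,u^a_\alpha(x',0)=\ep r\,u^b_\alpha(rx',0),\qquad
\sqrt{\qep}\,u^a_3(x',0)=u^b_3(rx',0)\qquad\mbox{for a.e. }x'\in\oma.
\end{equation}
We set
\[
\eaep(u)=\begin{pmatrix}r^{-2}e_{\alpha\beta}(u)&r^{-1}e_{\alpha3}(u)\\
r^{-1}e_{3\alpha}(u)&e_{33}(u)\end{pmatrix},\qquad
\ebep(u)=\begin{pmatrix}e_{\alpha\beta}(u)&\ep^{-1}e_{\alpha3}(u)\\
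\ep^{-1}e_{3\alpha}(u)&\ep^{-2}e_{33}(u)\end{pmatrix},
\]
\[
\Aaep(u,\tilde u)=\int_{\Oma}[A^a\eaep(u),\eaep(\tilde u)]\,dx,\qquad
\Abep(u,\tilde u)=\int_{\Omb}[A^b\ebep(u),\ebep(\tilde u)]\,dx.
\]
The image $\ouep=(\ouaep,\oubep)$ of $\overline U^\ep$ solves
\begin{equation}\label{resc}
\ouep\in\mathcal Y^\ep,\quad\forall u\in\mathcal Y^\ep,\quad
\Aaep(\ouaep,u^a)+\Abep(\oubep,u^b)=\ell^{a\ep}(u^a)+\ell^{b\ep}(u^b),
\end{equation}
where
\begin{align*}
\ell^{a\ep}(u)&=\int_{\Oma}\big(f^{a\ep}\cdot u+[g^{a\ep},\eaep(u)]\big)\,dx
+\int_{\partial\oma\times(0,1)}h^{a\ep}\cdot u\,dS,\\
\ell^{b\ep}(u)&=\int_{\Omb}\big(f^{b\ep}\cdot u+[g^{b\ep},\ebep(u)]\big)\,dx
+\int_{\omb\times\{-1,0\}}h^{b\ep}\cdot u\,dS.
\end{align*}
With $H^\ep=0$ on $J^\ep$, and after the change of variables, the source terms are
\[
f^{a\ep}=(F^\ep_1,F^\ep_2,rF^\ep_3),\qquad g^{a\ep}=rG^\ep,\qquad
h^{a\ep}=(H^\ep_1/r,H^\ep_2/r,H^\ep_3),
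\]
\[
f^{b\ep}=\frac{(\ep F^\ep_1,\ep F^\ep_2,F^\ep_3)}{\sqrt{k\ep}},\qquad
g^{b\ep}=\sqrt{\frac\ep k}\,G^\ep,\qquad
h^{b\ep}=\frac{(\ep H^\ep_1,\ep H^\ep_2,H^\ep_3)}{\sqrt{k\ep^3}}.
\]
This rescaling differs from that of \cite{GM} by the factor $\sqrt{\qep}$ in the plate. It
preserves the energy:
\[
\mathcal E^\ep:=\int_{\Oep}[A^\ep e(\overline U^\ep),e(\overline U^\ep)]\,dx
=\Aaep(\ouaep,\ouaep)+\Abep(\oubep,\oubep).
\]

\subsection{The spaces of the limit problem}

We take the spaces of \cite{GM}, without any condition at the junction:
\begin{align*}
\mathcal U^a&=\{u:\ u_\alpha\in H^2(0,1),\ u_3=\zeta-x_1u_1'-x_2u_2',\ \zeta\in H^1(0,1),\
u_\alpha(1)=u_\alpha'(1)=\zeta(1)=0\},\\
\mathcal V^a&=\{v=(-cx_2,cx_1,v_3):\ c\in H^1(0,1),\ c(1)=0,\ v_3\in L^2(0,1;H^1(\oma)),\
\textstyle\int_{\oma}v_3\,dx'=0\},\\
\mathcal W^a&=\{w=(w_1,w_2,0):\ w_\alpha\in L^2(0,1;H^1(\oma)),\
\textstyle\int_{\oma}w_\alpha\,dx'=\int_{\oma}(x_1w_2-x_2w_1)\,dx'=0\},\\
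\mathcal U^b&=\{u:\ u_3\in H^2_0(\omb),\ u_\alpha=\zeta_\alpha-x_3\partial_\alpha u_3,\
\zeta_\alpha\in H^1_0(\omb)\},\\
\mathcal V^b&=\{v=(v_1,v_2,0):\ v_\alpha\in L^2(\omb;H^1(-1,0)),\
\textstyle\int_{-1}^0v_\alpha\,dx_3=0\},\\
\mathcal W^b&=\{w=(0,0,w_3):\ w_3\in L^2(\omb;H^1(-1,0)),\ \textstyle\int_{-1}^0w_3\,dx_3=0\}.
\end{align*}
Let $\Z^a=\mathcal U^a\times\mathcal V^a\times\mathcal W^a$,
$\Z^b=\mathcal U^b\times\mathcal V^b\times\mathcal W^b$ and $\Z=\Z^a\times\Z^b$. For
$z^a=(u^a,v^a,w^a)$ and $z^b=(u^b,v^b,w^b)$, we set
\[
e^a(z^a)=\begin{pmatrix}e_{\alpha\beta}(w^a)&e_{\alpha3}(v^a)\\
e_{3\alpha}(v^a)&e_{33}(u^a)\end{pmatrix},\qquad
e^b(z^b)=\begin{pmatrix}e_{\alpha\beta}(u^b)&e_{\alpha3}(v^b)\\
e_{3\alpha}(v^b)&e_{33}(w^b)\end{pmatrix}.
\]
The $L^2$ norms of these matrices are Hilbert norms on $\Z^a$ and $\Z^b$. This follows from
the inequalities of Korn and Poincar\'e, and from the fact that $(-x_2,x_1)$ is at a positive
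distance from the gradients in $(L^2(\oma))^2$. The motion of the foot of the beam is
\[
m(z^a)=\big(u^a_1(0),\ u^a_2(0),\ \zeta(0),\ (u^a_1)'(0),\ (u^a_2)'(0),\ c(0)\big)\in\R^6.
\]

We say that a sequence $u^\ep\in Y^a$ {\em converges weakly (strongly) to} $z^a\in\Z^a$ if
$u^\ep\to u^a$ in $H^1$ and $\eaep(u^\ep)\to e^a(z^a)$ in $L^2$, weakly (strongly). The same
words are used in the plate. By Korn's inequality, weak convergence is strong as soon as the
rescaled strains converge strongly.

\subsection{The compliance matrix of the junction}

\noindent{\bf The weights.} Let
\[
\delta=\ep+r,\qquad L=\log\frac1\delta,\qquad\tep=\frac r\delta.
\]
For $1\le i\le6$, we define nonnegative numbers $a_i$, $b_i$, $d_i$, which depend on $\ep$, by
\begin{equation}\label{weights}
\begin{gathered}
a_1^2=a_2^2=\frac{k\ep}{r^3\delta},\qquad a_3^2=a_4^2=a_5^2=\frac{k\ep^3}{r\delta^3},\qquad
a_6^2=\frac{k\ep}{r\delta},\\
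b_1^2=b_2^2=\tep L,\qquad b_3^2=\frac{(\tep)^3}{r^2},\qquad b_4^2=b_5^2=(\tep)^3L,\qquad b_6=0,
\qquad d_i^2=a_i^2+b_i^2+1.
\end{gathered}
\end{equation}
After extracting a subsequence, we may assume that
\begin{equation}\label{H1}
\tep\to\tau\in[0,1],\qquad\frac{a_i}{d_i}\to\theta^a_i,\qquad\frac{b_i}{d_i}\to\theta^b_i,
\qquad\frac1{d_i}\to\theta^0_i.
\end{equation}
We denote by $\Theta^a$, $\Theta^b$, $\Theta^0$ the corresponding diagonal matrices. Their
squares add up to the identity. If $\tau>0$, then $\theta^0_1=\dots=\theta^0_5=0$.

\medskip
\noindent{\bf The logarithmic matrix.} Let $A^0$ be the plane stress tensor of the plate. That
is, for a symmetric $2\times2$ matrix $E$, $A^0E$ is the horizontal block of $A^b\tilde E$,
where $\tilde E$ is the unique symmetric $3\times3$ matrix with horizontal block $E$ such that
$(A^b\tilde E)\be_3=0$. For $n$ in the unit circle $S^1$, let $M(n)$ be the coercive $2\times2$
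matrix given by $M(n)X=(A^0(n\odot X))n$, where $\odot$ is the symmetrized tensor product.
Writing $\sigma'=(\sigma_1,\sigma_2)$ and $\sigma''=(\sigma_4,\sigma_5)$ for $\sigma\in\R^6$,
we define a $6\times6$ matrix $\bD$ by
\begin{equation}\label{defD}
\bD\sigma\cdot\mu=\frac1{4\pi^2}\int_{S^1}\left(M(n)^{-1}\sigma'\cdot\mu'
+12\,\frac{\big(n\cdot(\sigma''+\frac12\sigma')\big)\big(n\cdot(\mu''+\frac12\mu')\big)}
{M(n)n\cdot n}\right)dn.
\end{equation}

\noindent{\bf The punch matrix.} We write $(\cdot\,|\,\cdot)$ for the Hermitian product of
complex vectors or matrices, linear in the first argument. For $t>0$, $n\in S^1$ and
$v\in H^1(-1,0;\CC^3)$, define $E_{tn}(v)$ and $W(t)$ by
\[
e\big(v(x_3)\,\mathrm e^{\ii tn\cdot x'}\big)=E_{tn}(v)\,\mathrm e^{\ii tn\cdot x'},\qquad
W(t)=\diag\Big(\frac t{(1+t)^{1/2}},\frac t{(1+t)^{1/2}},\frac{t^2}{(1+t)^{3/2}}\Big).
\]
For $f\in\CC^3$, we set $N(t,n)f=W(t)v(0)$, where $v$ solves the ordinary differential system
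\begin{equation}\label{ode}
\forall\phi\in H^1(-1,0;\CC^3),\qquad
\int_{-1}^0\big(A^bE_{tn}(v)\,|\,E_{tn}(\phi)\big)\,dx_3=\big(f\,|\,W(t)\phi(0)\big).
\end{equation}
By Lemma \ref{symbol} of the Appendix, the matrices $N(t,n)$ are uniformly bounded and
coercive, and they have limits $N(0,n)$ and $N(\infty,n)$. For $\tau\in[0,1]$ and
$\eta\in\R^2\setminus\{0\}$, let
\[
s=\tau+(1-\tau)|\eta|,\qquad
Z_\tau(\eta)=\diag\Big(\frac{s^{1/2}}{|\eta|},\frac{s^{1/2}}{|\eta|},
\frac{s^{3/2}}{|\eta|^2}\Big),\qquad
N_\tau(\eta)=N\Big(\frac{1-\tau}\tau|\eta|,\frac\eta{|\eta|}\Big).
\]

A {\em traction} is an $\R^3$-valued distribution $p$ on $\R^2$ supported in
$\overline{\oma}$. Its Fourier transform is
$\widehat p(\eta)=\langle p,\mathrm e^{-\ii\eta\cdot x'}\rangle$. Its resultant $R(p)\in\R^6$
has components $R_i(p)=\langle p,\rho^i\rangle$, where
\[
\rho^1=\be_1,\quad\rho^2=\be_2,\quad\rho^3=\be_3,\quad\rho^4=-x_1\be_3,\quad
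\rho^5=-x_2\be_3,\quad\rho^6=(-x_2,x_1,0).
\]
By \eqref{center}, these six fields are orthogonal in $(L^2(\oma))^3$. Let $P_\tau$ be the
space of the tractions such that $Z_\tau\widehat p\in L^2(\R^2)$ and, if $\tau>0$,
$R_1(p)=\dots=R_5(p)=0$. Let $P^0_\tau=P_\tau\cap\ker R$. These are Hilbert spaces
(Lemma \ref{tractions} of the Appendix), on which
\begin{equation}\label{defQ}
Q_\tau(p,\tp)=\frac1{4\pi^2}\int_{\R^2}\big(N_\tau Z_\tau\widehat p\;|\;
Z_\tau\widehat{\tp}\,\big)\,d\eta
\end{equation}
is a bounded and coercive bilinear form. It is real, since $N(t,-n)$ is the conjugate of
$N(t,n)$.

We call $p\in P_\tau$ a {\em punch traction} if $Q_\tau(p,\cdot)$ vanishes on $P^0_\tau$. By
the Lax-Milgram lemma, there is exactly one punch traction with a given resultant in
$R(P_\tau)$. This range is $\R^6$ if $\tau=0$, and the sixth axis if $\tau>0$. We define a
$6\times6$ matrix $\bC_\tau$ by
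\begin{equation}\label{defC}
\bC_\tau R(p)\cdot R(\tp)=Q_\tau(p,\tp)\quad
\mbox{for every punch traction $p$ and every }\tp\in P_\tau.
\end{equation}
If $\tau>0$, all the entries except $(\bC_\tau)_{66}$ are taken equal to zero.

\begin{rem}
Up to constant diagonal factors, $Z_\tau N_\tau Z_\tau$ is the symbol of the
traction-to-displacement map of a half-space if $\tau=0$, of a layer of thickness
$(1-\tau)/\tau$ if $0<\tau<1$, and of a Kirchhoff-Love plate if $\tau=1$. In particular, let
$V$ be the equilibrium of finite energy of the half-space $\{x_3<0\}$, with tensor $A^b$, which
equals $\sum_i\mu_i\rho^i$ on $\oma\times\{0\}$ and is free on the rest of the boundary. Its
traction $p$ satisfies $Q_0(p,\tp)=\langle\tp,V\rangle=\mu\cdot R(\tp)$, so that
$\bC_0R(p)=\mu$. Thus $\bC_0^{-1}$ is the stiffness matrix of a rigid punch of shape $\oma$
bonded to the half-space. This is the kind of capacity that occurs in \cite{CLM}.
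\end{rem}

\noindent{\bf The compliance and the gap.} We finally set, for $z\in\Z$,
\begin{equation}\label{defS}
\bS=\Theta^0\bC_\tau\Theta^0+\Theta^b\bD\Theta^b,\qquad
j(z)=\Theta^am(z^a)-\big(0,0,\theta^b_3u^b_3(0),0,0,0\big).
\end{equation}
Let $\mathcal I=\{i:\theta^0_i>0\}\cup\{i\ne3:\theta^b_i>0\}$. The
$\mathcal I\times\mathcal I$ block of $\bS$ is coercive, and the other entries of $\bS$ vanish.

\subsection{The main result}

We assume that
\begin{equation}\label{H2}
(f^{a\ep},g^{a\ep},h^{a\ep},f^{b\ep},g^{b\ep},h^{b\ep})\rightharpoonup
(f^a,g^a,h^a,f^b,g^b,h^b)\quad\mbox{weakly in }L^2.
\end{equation}
Since the problem is linear, this can always be achieved by normalizing the data and
extracting a subsequence. The forms $\A^a$, $\ell^a$ on $\Z^a$ and $\A^b$, $\ell^b$ on $\Z^b$
are defined like $\Aaep$, $\ell^{a\ep}$, $\Abep$, $\ell^{b\ep}$, with the limit source terms
and with $e^a(z^a)$, $e^b(z^b)$ in place of the rescaled strains. The number
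\[
\chi=\lim_{t\to0}\ \limsup_{\ep\to0}\ \|g^{b\ep}\|_{L^2(\Omb\cap\{|x'|<t\})}
\]
measures the concentration of the loads at the junction. It vanishes if $g^{b\ep}$ converges
strongly, and in particular for classical loads ($G^\ep=0$).

\begin{theo}\label{main}
Let $\ep$ and $r$ tend to zero, let $k>0$ be arbitrary, and assume \eqref{H1} and \eqref{H2}.

\smallskip
1) If $\chi=0$, then $\ouep$ converges weakly to $\oz=(\oz^a,\oz^b)$, where $(\oz,\lambda)$ is
the unique solution in $\Z\times\R^6$ of
\begin{gather}
\forall z\in\Z,\qquad\A^a(\oz^a,z^a)+\A^b(\oz^b,z^b)+\lambda\cdot j(z)=\ell^a(z^a)+\ell^b(z^b),
\label{lim1}\\
j(\oz)=\bS\lambda.\label{lim2}
\end{gather}

2) If $g^{a\ep}$ and $g^{b\ep}$ converge strongly, then
\begin{equation}\label{energy}
\mathcal E^\ep\to\A^a(\oz^a,\oz^a)+\A^b(\oz^b,\oz^b)+\bS\lambda\cdot\lambda.
\end{equation}
The convergence of $\ouep$ is then strong in $\Oma$, and in $\Omb\cap\{|x'|>t\}$ for every
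$t>0$. It is strong in the whole of $\Omb$ if and only if $j(\oz)=0$.

\smallskip
3) For any value of $\chi$, every subsequence of $\ouep$ has a subsequence which converges
weakly to some $\oz\in\Z$. There are $\lambda,\gamma\in\R^6$ such that \eqref{lim1} holds and
\begin{equation}\label{lim3}
j(\oz)=\bS\lambda+\gamma,\qquad|\gamma\cdot\mu|\le C\chi\,(\bS\mu\cdot\mu)^{1/2}
\quad\forall\mu\in\R^6.
\end{equation}
In particular, $j_i(\oz)=0$ for every $i\notin\mathcal I$.
\end{theo}

\begin{rem}\label{thresholds}
The ratio $a_i^2/(1+b_i^2)$ is comparable to $k/k_i$, where
\[
k_1=k_2=r^3+\frac{r^4L}\ep,\qquad k_3=r+\frac{r^2}{\ep^3},\qquad
k_4=k_5=r+\frac{r^4L}{\ep^3},\qquad k_6=r+\frac{r^2}\ep.
\]
If $k\gg k_i$, then $\theta^a_i=1$ and the $i$-th motion of the foot is blocked:
$m_i(\oz^a)=0$. If $k\ll k_i$, then $\theta^a_i=0$ and this motion is free. For $k=1$, as the
radius grows, the foot is released vertically at $r^2\approx\ep^3$, in tilt at
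$r^4|\log r|\approx\ep^3$, in torsion at $r^2\approx\ep$, and horizontally at
$r^4|\log r|\approx\ep$.
\end{rem}

\begin{rem}
The vector $\gamma$ cannot be omitted from \eqref{lim3}. Take $r=k=\ep^3$, and
$\varphi\in C^\infty_c(\R^3)$ equal to $1$ on $\oma\times\{0\}$. Let $U=r^{-1}(1-x_3)\be_3$ in
the beam and $U=r^{-1}\varphi(x/r)\be_3$ in the plate. This field solves \eqref{thin} with
$F^\ep=H^\ep=0$ and $G^\ep=A^\ep e(U)$, and \eqref{H2} holds with $g^b=0$. In the limit,
$\lambda=0$ and $j_3(\oz)=\theta^a_3\ne0$.
\end{rem}

\subsection{Back to the three classical limit problems}

The rescaled problem of \cite{GM} is
\begin{equation}\label{old}
\tilde u^\ep\in\tilde{\mathcal Y}^\ep,\quad\forall u\in\tilde{\mathcal Y}^\ep,\quad
\Aaep(\tilde u^{a\ep},u^a)+\qep\Abep(\tilde u^{b\ep},u^b)=\ell^{a\ep}(u^a)+\ell^{b\ep}(u^b),
\end{equation}
where $\tilde{\mathcal Y}^\ep$ is defined by \eqref{tc} without the factors $\sqrt{\qep}$. In
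this subsection, \eqref{H2} and $\chi$ refer to the source terms of \eqref{old}. We assume
\eqref{H2} and $\qep\to q\in[0,+\infty]$, and we set
\[
\Z_\natural=\{z\in\Z:\ u^a_1(0)=u^a_2(0)=0\},\qquad
j_0(z)=\big(\zeta(0)-u^b_3(0),\ (u^a_1)'(0),\ (u^a_2)'(0),\ c(0)\big).
\]
An equation is {\em posed in} a space when the unknown and the test functions belong to it.

\begin{cor}\label{cor1}
Assume \eqref{sharp}.

1) If $0<q<+\infty$, then $\tilde u^\ep$ converges weakly to the solution of
\[
\A^a(\oz^a,z^a)+q\A^b(\oz^b,z^b)=\ell^a(z^a)+\ell^b(z^b),\quad
\mbox{posed in }\{z\in\Z_\natural:\ j_0(z)=0\}.
\]

2) If $q=+\infty$, then $\tilde u^{b\ep}$ converges strongly to $0$, and $\tilde u^{a\ep}$
converges weakly to the solution of $\A^a(\oz^a,z^a)=\ell^a(z^a)$, posed in
$\{z^a\in\Z^a:\ m(z^a)=0\}$.

3) If $q=0$, then $\qep\tilde u^{a\ep}$ converges strongly to $0$, and $\qep\tilde u^{b\ep}$
converges weakly to the solution of $\A^b(\oz^b,z^b)=\ell^b(z^b)$, posed in
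$\{z^b\in\Z^b:\ u^b_3(0)=0\}$.

\smallskip
The weak convergences are strong if, respectively, $(g^{a\ep},g^{b\ep})$, $g^{a\ep}$ or
$g^{b\ep}$ converges strongly. Then $\sqrt{\qep}\,\tilde u^{b\ep}$ in case 2), and
$\sqrt{\qep}\,\tilde u^{a\ep}$ in case 3), converge strongly to $0$.

Conversely, if \eqref{sharp} fails, then, whatever the value of $q$, the corresponding
statement is false for some source terms independent of $\ep$.
\end{cor}

To describe the remaining cases, let $\bK$ be the inverse of the block
$((\bC_0)_{il})_{3\le i,l\le6}$. Let $z^\beta\in\Z^a$ solve $\A^a(z^\beta,z^a)=m_\beta(z^a)$
for all $z^a\in\Z^a$. Let $\bB$ be the $6\times6$ matrix with
$\bB_{\alpha\beta}=m_\alpha(z^\beta)$ and all other entries zero.

\begin{cor}\label{cor2}
Assume that $\chi=0$, $r/\ep^3\to\nu<+\infty$ and $k/r\to\kappa<+\infty$. The convergences 1),
2), 3) of Corollary \ref{cor1} hold with the following limit problems.

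1) If $0<q<+\infty$, so that $\kappa=q\nu$:
\[
\A^a(\oz^a,z^a)+q\A^b(\oz^b,z^b)+\kappa\,\bK j_0(\oz)\cdot j_0(z)=\ell^a(z^a)+\ell^b(z^b),
\quad\mbox{posed in }\Z_\natural.
\]

2) If $q=+\infty$:
\[
\A^a(\oz^a,z^a)+\kappa\,\bK j_0(\oz)\cdot j_0(z)=\ell^a(z^a),\quad
\mbox{posed in }\{z\in\Z_\natural:\ z^b=0\}.
\]

3) If $q=0$ and $k/r^3\to\kappa'\in[0,+\infty]$:
\[
\A^b(\oz^b,z^b)+\nu K_*\,\overline u^b_3(0)\,u^b_3(0)=\ell^b(z^b),\quad\mbox{posed in }\Z^b.
\]
Here $K_*=((\bC_0+\kappa'\bB)^{-1})_{33}$ if $\kappa'<+\infty$, and $K_*$ is the first diagonal
entry of $\bK$ if $\kappa'=+\infty$.
\end{cor}

Theorem \ref{main} is proved in Sections 3 to 7. Assumption \eqref{H1} is in force throughout
this proof.

\section{The plate under a concentrated load}

For $x'\in\oma$, we set
\[
\Gamma^au(x')=(a_1u_1,a_2u_2,a_3u_3)(x',0),\qquad
\Gamma^bu(x')=\big(\sqrt{\tep}\,u_1,\sqrt{\tep}\,u_2,b_3u_3\big)(rx',0).
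\]
By \eqref{weights}, the transmission conditions \eqref{tc} read $\Gamma^au^a=\Gamma^bu^b$. Let
$\mathcal P$ be the space of the tractions that belong to $(H^{-1/2}(\R^2))^3$. It is the dual
of $(H^{1/2}(\oma))^3$ (see \cite[Chapter 3]{Mc}).

\subsection{The splitting of the frequencies}

We extend the elements of $Y^b$ by zero to the layer $\Lambda=\R^2\times(-1,0)$. We define
$\Abep$ on $(H^1(\Lambda))^3$ by integrating over $\Lambda$, and we write
$\|u\|_\ep=\|\ebep(u)\|_{L^2(\Lambda)}$. Let $\widehat u(\xi,x_3)$ be the Fourier transform of
$u$ in $x'$. Let $\Pi$ be the projection that keeps the frequencies $|\xi|<L$. We shall often
use that $\delta L^2\to0$.

The Fourier transform of $\ebep(u)$ is $E_{\ep\xi}(v)$, with
$v=(\widehat u_1/\ep,\widehat u_2/\ep,\widehat u_3/\ep^2)$. Hence Lemma \ref{symbol} gives
\begin{gather}
\int_\Lambda\Big(|\xi|^2|\widehat u_\alpha|^2
+\frac{|\xi|^4}{(1+\ep|\xi|)^2}|\widehat u_3|^2\Big)\,d\xi\,dx_3\le C\|u\|_\ep^2,
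\label{kornF}\\
\int_{\R^2}\Big(\frac{|\xi|^2}{1+\ep|\xi|}|\widehat u_\alpha(\xi,0)|^2
+\frac{|\xi|^4}{(1+\ep|\xi|)^3}|\widehat u_3(\xi,0)|^2\Big)\,d\xi\le C\|u\|_\ep^2.
\label{traceF}
\end{gather}
It also shows that, for fixed $\ep$, $\|\cdot\|_\ep$ is equivalent to the $H^1$ norm on
$\ker\Pi$. As $A^b$ is constant, the kernel and the range of $\Pi$ are orthogonal for $\Abep$.
So, for $p\in\mathcal P$, there are unique fields $\Phi[p]$ and $\Phi^*[p]$ in $\ker\Pi$ such
that
\begin{equation}\label{Phi}
\forall u\in(H^1(\Lambda))^3,\qquad
\Abep(\Phi[p],u)=\Abep(u,\Phi^*[p])=\langle p,\Gamma^b(u-\Pi u)\rangle.
\end{equation}
With $Z^\ep=Z_{\tep}$ and $N^\ep=N_{\tep}$, we set
\[
|p|_\ep=\|Z^\ep\widehat p\|_{L^2(|\eta|>rL)},\qquad
Q^\ep(p,\tp)=\frac1{4\pi^2}\int_{|\eta|>rL}\big(N^\ep Z^\ep\widehat p\;|\;
Z^\ep\widehat{\tp}\,\big)\,d\eta.
\]
By Lemma \ref{symbol}, $C^{-1}|p|_\ep^2\le Q^\ep(p,p)\le C|p|_\ep^2$. By Lemma
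\ref{tractions}, $\|p\|_{H^{-2}}\le C|p|_\ep$.

To come back to the clamped plate, we fix $\psi\in C^\infty_c(\omb)$, with $0\le\psi\le1$ and
$\psi=1$ near $0$, and we set
\[
Tu=\big(\psi u_1-x_3u_3\partial_1\psi,\ \psi u_2-x_3u_3\partial_2\psi,\ \psi u_3\big).
\]
Then $Tu\in Y^b$ and $\Gamma^bTu=\Gamma^bu$.

\begin{lemma}\label{split}
For $p,\tp\in\mathcal P$,
\begin{equation}\label{recip}
\|\Phi[p]\|_\ep+\|\Phi^*[p]\|_\ep\le C|p|_\ep,\qquad
\langle\tp,\Gamma^b\Phi[p]\rangle=\langle p,\Gamma^b\Phi^*[\tp]\rangle=Q^\ep(p,\tp).
\end{equation}
For $u\in\ker\Pi$, with a constant $C_\psi$ independent of $\ep$,
\begin{equation}\label{cut}
\|\ebep(Tu)-\psi\,\ebep(u)\|_{L^2(\Lambda)}+\|Tu\|_{L^2(\Lambda)}\le\frac{C_\psi}L\|u\|_\ep.
\end{equation}
\end{lemma}

\begin{proof}
At $\eta=r\xi$, the function $s$ which enters $Z^\ep$ equals $\tep(1+\ep|\xi|)$. Therefore, with
$v$ as above, Parseval's formula reads
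\[
\langle p,\Gamma^bu\rangle=\frac1{4\pi^2}\int_{\R^2}
\big(r(Z^\ep\widehat p)(r\xi)\;|\;W(\ep|\xi|)v(\xi,0)\big)\,d\xi.
\]
With \eqref{traceF}, this gives $|\langle p,\Gamma^bu\rangle|\le C|p|_\ep\|u\|_\ep$ on
$\ker\Pi$, hence the first assertion. It also shows that, for $u=\Phi[p]$ and $|\xi|>L$, the
function $v(\xi,\cdot)$ solves \eqref{ode} with $tn=\ep\xi$ and $f=r(Z^\ep\widehat p)(r\xi)$.
Since $\ep/r=(1-\tep)/\tep$, we get $\langle\tp,\Gamma^b\Phi[p]\rangle=Q^\ep(p,\tp)$. By
\eqref{Phi}, the two brackets in \eqref{recip} are both equal to $\Abep(\Phi[p],\Phi^*[\tp])$.

Next, $e_{33}(Tu)=\psi e_{33}(u)$ and
$2e_{\alpha3}(Tu)=2\psi e_{\alpha3}(u)-x_3e_{33}(u)\partial_\alpha\psi$. Thus
\[
|\ebep(Tu)-\psi\,\ebep(u)|\le
C_\psi\big(\ep|\ebep(u)|+|u|+|\partial_1u_3|+|\partial_2u_3|\big).
\]
If $\Pi u=0$, then by \eqref{kornF} the $L^2$ norms of $u$ and $\partial_\alpha u_3$ are at most
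$C(L^{-1}+\ep)\|u\|_\ep$. This proves \eqref{cut}.
\end{proof}

\subsection{The energy of the high frequencies}

The logarithmic term comes from the annulus $\mathcal O^\ep=\{rL<|\eta|<\tep/L\}$, for which
\begin{equation}\label{loglength}
\frac1L\int_{rL}^{\tep/L}\frac{dt}t=1-\frac{2\log L}L\to1.
\end{equation}
For $\sigma\in\R^6$, let $\Xi(\sigma,n)=(\sigma_1,\sigma_2,\ii\,n\cdot\sigma'')$. Comparing
\eqref{defD} with formula \eqref{N0} of the Appendix, we have
\begin{equation}\label{DN}
\bD\sigma\cdot\mu=\frac1{4\pi^2}\int_{S^1}\big(N(0,n)\,\Xi(\sigma,n)\,|\,\Xi(\mu,n)\big)\,dn.
\end{equation}

\begin{lemma}\label{zones}
Let $p\in\mathcal P$, $\sigma_i=b_iR_i(p)$ and $\mathcal M=\|p\|_{H^{-2}}+|\sigma|$. Then, for
$1/L\le t\le1$,
\begin{gather}
\Big\|Z^\ep\widehat p-\frac{\Xi(\sigma,\eta/|\eta|)}{\sqrt L\,|\eta|}\Big\|_{L^2(\mathcal O^\ep)}
\le\frac{C\mathcal M}L,\label{zone1}\\
\int_{\tep/L<|\eta|<t}|Z^\ep\widehat p|^2\,d\eta\le C\mathcal M^2(t+L^{-1/2}),\label{zone2}\\
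|\sigma|\le C(|p|_\ep+|\sigma_3|).\label{zone3}
\end{gather}
\end{lemma}

\begin{proof}
We use the expansion \eqref{taylor} of the Appendix. In $\mathcal O^\ep$ one has
$s=\tep(1+O(1/L))$. So the terms containing $R_1,R_2,R_4,R_5$ give $\Xi/(\sqrt L|\eta|)$, up to
a relative error $O(1/L)$. The term containing $R_3$ has norm at most
$C(\tep)^{3/2}|R_3|/(rL)=C|\sigma_3|/L$. The remainder has norm at most
$C\mathcal M|\mathcal O^\ep|^{1/2}\le C\mathcal M/L$. This proves \eqref{zone1}.

For \eqref{zone2}, note that $R_i^2\le C\mathcal M^2/(1+b_i^2)$ and that
$s^h\le C((\tep)^h+|\eta|^h)$ for $h=1,3$. The terms $|\eta|^h$ and the remainder contribute at
most $C\mathcal M^2t$. The term $(\tep)^3R_3^2|\eta|^{-4}$ contributes at most
$C\mathcal M^2/L^2$, as above. The other terms contribute at most $C\mathcal M^2$ times
\[
\frac{(\tep)^h\log(L/\tep)}{1+(\tep)^hL}\le\frac{\log L}L
+\frac{(\tep)^{h/2}|\log\tep|}{2\sqrt L}\le\frac C{\sqrt L},\qquad h=1,3.
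\]

Finally, \eqref{loglength} and \eqref{zone1} give
$|\sigma'|+|\sigma''|\le C|p|_\ep+C\mathcal M/L$. Since $\sigma_6=0$ and
$\|p\|_{H^{-2}}\le C|p|_\ep$, we obtain \eqref{zone3} for large $L$.
\end{proof}

We say that a sequence $\pep\in\mathcal P$ {\em converges to} $(p,\lambda)$ if
\begin{equation}\label{conv}
|\pep|_\ep\le C,\qquad\pep\rightharpoonup p\mbox{ weakly in }H^{-2},\qquad
d_iR_i(\pep)\to\lambda_i\quad(1\le i\le6).
\end{equation}
In this case $b_iR_i(\pep)\to\theta^b_i\lambda_i$.

\begin{lemma}\label{limQ}
(i) If $\pep$ converges to $(p,\lambda)$, then $p\in P_\tau$, $R(p)=\Theta^0\lambda$ and
\[
\liminf Q^\ep(\pep,\pep)\ge Q_\tau(p,p)+\bD\Theta^b\lambda\cdot\Theta^b\lambda.
\]
(ii) Let $\tp^\ep\to\tp$ in $(L^2(\oma))^3$, with $d_iR_i(\tp^\ep)\to\mu_i$ for all $i$. Then
$\tp^\ep$ converges to $(\tp,\mu)$ and, for every sequence $\pep$ as in (i),
\[
Q^\ep(\pep,\tp^\ep)\to Q_\tau(p,\tp)+\bD\Theta^b\lambda\cdot\Theta^b\mu.
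\]
\end{lemma}

\begin{proof}
The supports lie in a fixed compact set. Hence $R(p)=\lim R(\pep)=\Theta^0\lambda$, and
$\widehat{\pep}\to\widehat p$ locally uniformly. By Fatou's lemma, $Z_\tau\widehat p\in L^2$.
As $\theta^0_1=\dots=\theta^0_5=0$ when $\tau>0$, we get $p\in P_\tau$.

For $|\eta|\ge1$, the entries of $Z^\ep$ are at most $|\eta|^{-1/2}$. So, in case (ii),
\begin{equation}\label{tail}
\int_{|\eta|>1/t}|Z^\ep\widehat{\tp^\ep}|^2\,d\eta\le Ct,\qquad0<t\le1.
\end{equation}
Together with \eqref{zone1} and \eqref{zone2}, this shows that $|\tp^\ep|_\ep$ is bounded.

Now fix $t\in(0,1)$, and split the integral defining $Q^\ep(\pep,\tp^\ep)$ into four parts.
\begin{itemize}
\item In $\mathcal O^\ep$, we have $\ep|\eta|/r\le1/L$, so that $N^\ep(\eta)-N(0,\eta/|\eta|)$
tends to zero uniformly. By \eqref{loglength}, \eqref{DN} and \eqref{zone1}, this part tends to
$\bD\Theta^b\lambda\cdot\Theta^b\mu$.
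\item By \eqref{zone2}, the part $\tep/L<|\eta|<t$ is $O(t+L^{-1/2})$.
\item By dominated convergence, the part $t<|\eta|<1/t$ tends to the same part of
\eqref{defQ}.
\item By \eqref{tail}, the part $|\eta|>1/t$ is $O(\sqrt t)$.
\end{itemize}
Letting $\ep\to0$ and then $t\to0$, we obtain (ii). For (i), the integrand of
$Q^\ep(\pep,\pep)$ has a nonnegative real part. We keep only the first and third parts, whose
limits were found using \eqref{conv} alone.
\end{proof}

\subsection{The low frequencies and the concentration on the axis}

\begin{lemma}\label{low}
Let $\pep$ converge to $(p,\lambda)$.

(i) Let $u^\ep\in Y^b$, with $\|u^\ep\|_\ep\le C$ and $u^\ep\rightharpoonup u\in\mathcal U^b$
weakly in $H^1$. Then
\[
\langle\pep,\Gamma^b\Pi u^\ep\rangle\to\theta^b_3\lambda_3u_3(0).
\]

(ii) Let $\Phi^\ep$ be $\Phi[\pep]$ or $\Phi^*[\pep]$. Then $\|\Phi^\ep-T\Phi^\ep\|_\ep\to0$,
and $T\Phi^\ep$ converges weakly to $0\in\Z^b$.
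\end{lemma}

\begin{proof}
(i) We have
\[
\langle\pep,\Gamma^b\Pi u^\ep\rangle=\frac1{4\pi^2}\int_{|\xi|<L}
\Big(\widehat{\pep}(r\xi)\;\Big|\;\big(\sqrt{\tep}\,\widehat{u^\ep_1},
\sqrt{\tep}\,\widehat{u^\ep_2},b_3\widehat{u^\ep_3}\big)(\xi,0)\Big)\,d\xi.
\]
The traces of $u^\ep$ are bounded in $L^2$, and $\ep L\le1$. So \eqref{traceF} gives
\begin{equation}\label{lowbound}
\int_{|\xi|<L}\Big((1+|\xi|)^2|\widehat{u^\ep_\alpha}(\xi,0)|^2
+(1+|\xi|)^4|\widehat{u^\ep_3}(\xi,0)|^2\Big)\,d\xi\le C.
\end{equation}
The functions $\widehat{\pep}$ are bounded in $C^2(|\eta|\le1)$, and the numbers
$b_iR_i(\pep)$ are bounded. By Taylor's formula, for $|\xi|<L$,
\[
\sqrt{\tep}\,|\widehat{\pep_\alpha}(r\xi)|\le C(L^{-1/2}+rL),\qquad
b_3|\widehat{\pep_3}(r\xi)-R_3(\pep)|\le C(L^{-1/2}+rL)|\xi|.
\]
Since $rL\le L^{-1/2}$, the Cauchy-Schwarz inequality and \eqref{lowbound} give
\[
\langle\pep,\Gamma^b\Pi u^\ep\rangle=\frac{b_3R_3(\pep)}{4\pi^2}
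\int_{|\xi|<L}\widehat{u^\ep_3}(\xi,0)\,d\xi+O\Big(\sqrt{\frac{\log L}L}\Big).
\]
By \eqref{lowbound}, $\mathbf 1_{|\xi|<L}(1+|\xi|)^2\widehat{u^\ep_3}(\xi,0)$ tends to
$(1+|\xi|)^2\widehat{u_3}$ weakly in $L^2(\R^2)$. As $(1+|\xi|)^{-2}\in L^2(\R^2)$, the last
integral tends to $4\pi^2u_3(0)$.

(ii) By \eqref{recip} and \eqref{cut}, $\|T\Phi^\ep\|_\ep$ is bounded and $T\Phi^\ep\to0$ in
$L^2$. By Korn's inequality, $T\Phi^\ep\rightharpoonup0$ in $H^1$. Take
$u=\Phi^\ep-T\Phi^\ep$ in \eqref{Phi}. Then $\Gamma^bu=0$ and $\Pi u=-\Pi T\Phi^\ep$, so that,
by \eqref{cut} and (i),
\[
\int_\Lambda(1-\psi)[A^b\ebep(\Phi^\ep),\ebep(\Phi^\ep)]\,dx
=\langle\pep,\Gamma^b\Pi T\Phi^\ep\rangle+o(1)\to0.
\]
With \eqref{cut}, this gives $\|\Phi^\ep-T\Phi^\ep\|_\ep\to0$. The support of $\psi$ can be
taken arbitrarily small, so $\ebep(\Phi^\ep)\to0$ in $L^2(\Lambda\cap\{|x'|>t\})$ for every
$t>0$. Being bounded, $\ebep(\Phi^\ep)$ and $\ebep(T\Phi^\ep)$ tend weakly to zero.
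\end{proof}

\section{The {\em a priori} estimates}

\subsection{The displacements}

By Korn's inequality in $Y^a$ and $Y^b$ and by \eqref{H2}, we have
$|\ell^{a\ep}(u)|\le C\|\eaep(u)\|_{L^2}$ and $|\ell^{b\ep}(u)|\le C\|u\|_\ep$. The choice
$u=\ouep$ in \eqref{resc} then yields
\begin{equation}\label{apriori}
\|\eaep(\ouaep)\|_{L^2(\Oma)}+\|\ebep(\oubep)\|_{L^2(\Omb)}\le C.
\end{equation}
The next result is known; see \cite{MS} and \cite[Section 4.2 and Lemma 4]{GM}. It concerns
each body separately and involves no relation between $r$ and $\ep$.

\begin{lemma}\label{compact}
A sequence $u^\ep\in Y^b$ with $\ebep(u^\ep)$ bounded in $L^2$ has a subsequence which
converges weakly to some $z^b\in\Z^b$. A sequence $u^\ep\in Y^a$ with $\eaep(u^\ep)$ bounded in
$L^2$ has a subsequence which converges weakly to some $z^a\in\Z^a$, and for which
\[
c^\ep(x_3):=\frac{\int_{\oma}(x_1u^\ep_2-x_2u^\ep_1)\,dx'}{r\int_{\oma}|x'|^2\,dx'}
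\to c\quad\mbox{in }L^2(0,1).
\]
\end{lemma}

We pass to a subsequence along which this lemma applies to $\ouep$, with limit $\oz$.

\subsection{The foot of the beam}

\begin{lemma}\label{foot}
One has
\[
\Gamma^a\ouaep=\sum_{i=1}^6a_im^\ep_i\rho^i+\varrho^\ep,
\]
where $m^\ep\to m(\oz^a)$, $\varrho^\ep$ is orthogonal to the $\rho^i$ in $(L^2(\oma))^3$, and
$\|\varrho^\ep\|_{L^2(\oma)}\le Ca_6\sqrt r$.
\end{lemma}

\begin{proof}
On $\oma\times(0,1/r)$, let $V(y)=(\ouaep_1/r,\ouaep_2/r,\ouaep_3)(y',ry_3)$. Then
$e(V)(y)=r\,\eaep(\ouaep)(y',ry_3)$, so that $\|e(V)\|_{L^2}\le C\sqrt r$. On each cell
$\oma\times(t,t+1)$, Korn's inequality provides a rigid displacement whose $H^1$ distance to
$V$ is at most $C\|e(V)\|_{L^2(\oma\times(t,t+1))}$. Using the first cell, we see that
$V(\cdot,0)$ is within $C\sqrt r$, in $L^2(\oma)$, of its orthogonal projection on the span of
the $\rho^i$. We write this projection as
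\[
r^{-1}(m^\ep_1\rho^1+m^\ep_2\rho^2)+\sum_{i=3}^6m^\ep_i\rho^i.
\]
Now $\Gamma^a\ouaep=\diag(a_6,a_6,a_3)V(\cdot,0)$ and $a_3\le a_6$. Since each $\rho^i$ is
either horizontal or vertical, the decomposition and the properties of $\varrho^\ep$ follow.

For $i\le5$, $m^\ep_i\to m_i(\oz^a)$ by the convergence of the trace of $\ouaep$. It remains to
treat $m^\ep_6=c^\ep(0)$. The number $c^\ep(ry_3)$ is the coefficient of $\rho^6$ in the
projection of $V(\cdot,y_3)$. For a rigid displacement this coefficient does not depend on
$y_3$, by \eqref{center}. Its oscillation over a cell is therefore at most $C$ times the norm
of $e(V)$ on that cell. Summing over at most $1+x_3/r$ cells, we get
\[
|c^\ep(x_3)-c^\ep(0)|\le C(x_3+r)^{1/2},\qquad0\le x_3\le1/2.
\]
We average over $(0,t)$, and let $\ep\to0$ and then $t\to0$. By Lemma \ref{compact},
$c^\ep(0)\to m_6(\oz^a)$.
\end{proof}

\subsection{The traction on the interface}

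The map $(u^a,u^b)\mapsto\Gamma^bu^b-\Gamma^au^a$ sends $Y^a\times Y^b$ onto
$(H^{1/2}(\oma))^3$, and its kernel is $\mathcal Y^\ep$. By \eqref{resc}, there is thus a
unique $\pep\in\mathcal P$ such that
\begin{align}
\forall u\in Y^a,\qquad\Aaep(\ouaep,u)&=\ell^{a\ep}(u)-\langle\pep,\Gamma^au\rangle,
\label{eqa}\\
\forall u\in Y^b,\qquad\Abep(\oubep,u)&=\ell^{b\ep}(u)+\langle\pep,\Gamma^bu\rangle.
\label{eqb}
\end{align}
From now on, $\pep$ denotes this traction. By \eqref{apriori},
\begin{equation}\label{pbound}
|\langle\pep,\Gamma^au\rangle|\le C\|\eaep(u)\|_{L^2}\ \mbox{ on }Y^a,\qquad
|\langle\pep,\Gamma^bu\rangle|\le C\|u\|_\ep\ \mbox{ on }Y^b.
\end{equation}

We call $z\in\Z$ {\em regular} if $v^a_3$ and $w^a_\alpha$ belong to
$C^\infty_c(0,1;H^1(\oma))$, and $v^b_\alpha$ and $w^b_3$ belong to
$C^\infty_c(\omb;H^1(-1,0))$. Regular elements are dense in $\Z$. For such a $z$, the usual
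test functions
\begin{equation}\label{test}
u^{a\ep}=u^a+rv^a+r^2w^a\in Y^a,\qquad u^{b\ep}=u^b+\ep v^b+\ep^2w^b\in Y^b
\end{equation}
converge strongly to $z^a$ and $z^b$. They need not satisfy \eqref{tc}, since they will be
used in \eqref{eqa} and \eqref{eqb} separately. Moreover,
\begin{equation}\label{testtrace}
\Gamma^au^{a\ep}=\sum_ia_im_i(z^a)\rho^i.
\end{equation}

\begin{lemma}\label{pconv}
A subsequence of $\pep$ converges to some $(\op,\lambda)$ in the sense of \eqref{conv}.
\end{lemma}

\begin{proof}
Take $u=T\Phi[\pep]$ in \eqref{pbound}. By Lemma \ref{split}, $Q^\ep(\pep,\pep)\le C|\pep|_\ep$.
So $|\pep|_\ep$ is bounded, and so are $\|\pep\|_{H^{-2}}$ and $R(\pep)$.

The field $u=(-x_3\partial_1\psi,-x_3\partial_2\psi,\psi)$ satisfies $\|u\|_\ep\le C$ and
$\Gamma^bu=b_3\rho^3$. Hence $b_3R_3(\pep)$ is bounded. By \eqref{zone3}, all the
$b_iR_i(\pep)$ are bounded.

Finally, $m(z^a)$ takes every value in $\R^6$ on regular elements. By \eqref{pbound} and
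\eqref{testtrace}, the $a_iR_i(\pep)$ are bounded. Thus the $d_iR_i(\pep)$ are bounded, and we
can extract a subsequence.
\end{proof}

\section{The elastic law that is due to the junction}

We prove \eqref{lim3} by computing in two ways the work of an auxiliary traction in the
displacement $\Gamma^a\ouaep=\Gamma^b\oubep$.

\subsection{The auxiliary traction}

Let $p^i=\mathbf 1_{\oma}\rho^i/\|\rho^i\|^2_{L^2(\oma)}$, so that $R(p^i)$ is the $i$-th basis
vector of $\R^6$. Let $\mu\in\R^6$, and let $p^0\in(L^2(\oma))^3$ satisfy $R(p^0)=0$. If
$\Theta^0=0$, we take $p^0=0$. We set
\[
\tp^\ep=p^0+\sum_i\frac{\mu_i}{d_i}p^i,\qquad\tp=p^0+\sum_i\theta^0_i\mu_ip^i.
\]
By Lemma \ref{limQ}, $\tp^\ep$ converges to $(\tp,\mu)$.

\medskip
$\bullet$ {\bf From the side of the beam.} If $\Theta^0\ne0$, then $a_6$ is bounded. This is
clear if $\theta^0_6>0$. If $\theta^0_i>0$ for some $i\le5$, then $a_i$ is bounded and
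$\tau=0$, and it suffices to note that $a_6=ra_1=a_3/(1-\tep)$. So, in all cases, Lemma
\ref{foot} gives $\langle p^0,\varrho^\ep\rangle\to0$, and
\begin{equation}\label{side1}
\langle\tp^\ep,\Gamma^a\ouaep\rangle=\sum_i\frac{a_i}{d_i}m^\ep_i\mu_i
+\langle p^0,\varrho^\ep\rangle\to\Theta^am(\oz^a)\cdot\mu.
\end{equation}

$\bullet$ {\bf From the side of the plate.} Let $\Psi^\ep=\Phi^*[\tp^\ep]$. We use \eqref{Phi},
then Lemma \ref{low}, then \eqref{eqb} and \eqref{recip}:
\begin{align}
\langle\tp^\ep,\Gamma^b\oubep\rangle
&=\langle\tp^\ep,\Gamma^b\Pi\oubep\rangle+\Abep(\oubep,\Psi^\ep)\nonumber\\
&=\theta^b_3\mu_3\overline u^b_3(0)+\Abep(\oubep,T\Psi^\ep)+o(1)\nonumber\\
&=\theta^b_3\mu_3\overline u^b_3(0)+Q^\ep(\pep,\tp^\ep)+\ell^{b\ep}(T\Psi^\ep)+o(1).
\label{side2}
\end{align}
As $T\Psi^\ep\rightharpoonup0$ in $H^1$, the terms of $\ell^{b\ep}(T\Psi^\ep)$ which contain
$f^{b\ep}$ and $h^{b\ep}$ tend to zero, by compactness. The remaining term is at most
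\[
\|g^{b\ep}\|_{L^2(\operatorname{supp}\psi\times(-1,0))}
\big(C\,Q^\ep(\tp^\ep,\tp^\ep)^{1/2}+o(1)\big),
\]
where $C$ does not depend on $\psi$, by \eqref{recip} and Lemma \ref{low} (ii).

\medskip
We equate \eqref{side1} and \eqref{side2}, apply Lemma \ref{limQ} (ii), and let the support of
$\psi$ shrink to the origin. This gives
\begin{equation}\label{key}
\big|j(\oz)\cdot\mu-Q_\tau(\op,\tp)-\bD\Theta^b\lambda\cdot\Theta^b\mu\big|
\le C\chi\big(Q_\tau(\tp,\tp)+\bD\Theta^b\mu\cdot\Theta^b\mu\big)^{1/2}.
\end{equation}

\subsection{Proof of $j(\oz)=\bS\lambda+\gamma$}

If $\Theta^0=0$, then $\tp=0$, and \eqref{key} is exactly \eqref{lim3}.

Let $\Theta^0\ne0$. By the density statement of Lemma \ref{tractions}, \eqref{key} holds for
every $\tp\in P_\tau$ with $R(\tp)=\Theta^0\mu$. By the Lax-Milgram lemma, we can choose such a
$\tp$ for which $Q_\tau(\cdot,\tp)$ vanishes on $P^0_\tau$. Then $Q_\tau(p,\tp)$ does not change
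when $p\in P_\tau$ is replaced by the punch traction with the same resultant. By \eqref{defC},
\[
Q_\tau(\op,\tp)=\bC_\tau\Theta^0\lambda\cdot\Theta^0\mu,\qquad
Q_\tau(\tp,\tp)=\bC_\tau\Theta^0\mu\cdot\Theta^0\mu,
\]
and \eqref{key} is again \eqref{lim3}.

If $\chi=0$ and $\Theta^0\ne0$, then \eqref{key} with $\mu=0$ shows that $\op$ is a punch
traction, so that $Q_\tau(\op,\op)=\bC_\tau\Theta^0\lambda\cdot\Theta^0\lambda$. If
$\Theta^0=0$, we simply have $Q_\tau(\op,\op)\ge0$. In both cases, Lemma \ref{limQ} (i) gives
\begin{equation}\label{liminf}
\liminf Q^\ep(\pep,\pep)\ge\bS\lambda\cdot\lambda\qquad\mbox{when }\chi=0.
\end{equation}

\section{The limit variational equation}

Let $z$ be regular, and insert the functions \eqref{test} in \eqref{eqa} and \eqref{eqb}. By
\eqref{testtrace},
\[
\langle\pep,\Gamma^au^{a\ep}\rangle\to\lambda\cdot\Theta^am(z^a).
\]
By \eqref{Phi}, Lemma \ref{low} and the strong convergence of $\ebep(u^{b\ep})$,
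\[
\langle\pep,\Gamma^bu^{b\ep}\rangle=\langle\pep,\Gamma^b\Pi u^{b\ep}\rangle
+\Abep(\Phi[\pep],u^{b\ep})\to\theta^b_3\lambda_3u^b_3(0).
\]
By density, we obtain for every $z\in\Z$
\begin{equation}\label{limab}
\A^a(\oz^a,z^a)=\ell^a(z^a)-\lambda\cdot\Theta^am(z^a),\qquad
\A^b(\oz^b,z^b)=\ell^b(z^b)+\theta^b_3\lambda_3u^b_3(0).
\end{equation}
The sum of these equations is \eqref{lim1}. Part 3) of Theorem \ref{main} is proved.

If $\chi=0$, then $(\oz,\lambda)$ solves \eqref{lim1}, \eqref{lim2}. To prove uniqueness,
consider a solution with $\ell^a=0$ and $\ell^b=0$. The choice $z=\oz$ gives $\oz=0$ and
$\bS\lambda\cdot\lambda=0$, so that $\lambda_i=0$ for $i\in\mathcal I$. Then
$\lambda\cdot j(z)=0$ for all $z$, that is $\Theta^a\lambda=0$ and $\theta^b_3\lambda_3=0$.
Hence $\Theta^a\lambda=\Theta^b\lambda=\Theta^0\lambda=0$, and $\lambda=0$. By uniqueness, the
whole sequence converges, which proves part 1).

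\section{Proof of the strong convergences and of the corollaries}

\subsection{Proof of part 2) of Theorem \ref{main}}

It is enough to argue along the subsequence of Lemma \ref{pconv}. As $g^{a\ep}$ and $g^{b\ep}$
converge strongly,
\[
\mathcal E^\ep=\ell^{a\ep}(\ouaep)+\ell^{b\ep}(\oubep)\to\ell^a(\oz^a)+\ell^b(\oz^b).
\]
By \eqref{lim1} and \eqref{lim2}, this is \eqref{energy}.

Let $\Phi^\ep=\Phi[\pep]$ and $\check u^\ep=\oubep-T\Phi^\ep$. By Lemma \ref{low},
$\check u^\ep$ converges weakly to $\oz^b$. Using \eqref{eqb}, \eqref{Phi}, Lemma \ref{low} and
\eqref{limab}, we find
\begin{align*}
\Abep(\check u^\ep,\check u^\ep)
&=\Abep(\oubep,\check u^\ep)-\Abep(\Phi^\ep,\check u^\ep)+o(1)\\
&=\ell^{b\ep}(\check u^\ep)+\langle\pep,\Gamma^b\Pi\check u^\ep\rangle+o(1)
\ \to\ \ell^b(\oz^b)+\theta^b_3\lambda_3\overline u^b_3(0)=\A^b(\oz^b,\oz^b).
\end{align*}
By coercivity, $\check u^\ep$ converges strongly to $\oz^b$. Outside the support of $\psi$,
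which is arbitrarily small, $\oubep=\check u^\ep$. This gives the strong convergence away from
the axis.

Since $\ebep(T\Phi^\ep)\rightharpoonup0$ and $\Abep(\Phi^\ep,\Phi^\ep)=Q^\ep(\pep,\pep)$, we
also have
\[
\Abep(\oubep,\oubep)=\A^b(\oz^b,\oz^b)+Q^\ep(\pep,\pep)+o(1).
\]
So \eqref{energy} becomes
\[
\Aaep(\ouaep,\ouaep)+Q^\ep(\pep,\pep)\to\A^a(\oz^a,\oz^a)+\bS\lambda\cdot\lambda.
\]
By lower semicontinuity and \eqref{liminf}, each of the two terms converges to its counterpart.
Therefore $\ouaep$ converges strongly, and $\oubep$ converges strongly in $\Omb$ if and only if
$\bS\lambda\cdot\lambda=0$. By the block structure of $\bS$, this means that
$j(\oz)=\bS\lambda=0$. The proof of Theorem \ref{main} is complete.

\subsection{Proof of Corollaries \ref{cor1} and \ref{cor2}}

If $q>0$, the pair $(\tilde u^{a\ep},\sqrt{\qep}\,\tilde u^{b\ep})$ solves \eqref{resc} with the
loads $(\ell^{a\ep},\ell^{b\ep}/\sqrt{\qep})$. If $q=0$, we use instead the pair
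$(\sqrt{\qep}\,\tilde u^{a\ep},\qep\tilde u^{b\ep})$, which solves \eqref{resc} with the loads
$(\sqrt{\qep}\,\ell^{a\ep},\ell^{b\ep})$. The new source terms tend strongly to zero in the plate
if $q=+\infty$, and in the beam if $q=0$. Estimate \eqref{apriori} gives the convergences to
zero in statements 2) and 3).

The limit problems of the corollaries have unique solutions. So we may extract a subsequence
satisfying \eqref{H1}, and apply Theorem \ref{main}. We use the identities
\begin{equation}\label{ids}
\frac kr=\qep\frac r{\ep^3},\quad b_3^2=\frac r{\delta^3},\quad a_3^2=\qep b_3^2,\quad
a_1^2=\frac{\qep}{\ep^2r\delta},\quad\frac{b_1^2}{a_1^2}=\frac{\ep^2r^2L}{\qep},\quad
\frac{b_4^2}{a_4^2}=\frac{r^2L}{\qep},
\end{equation}
and the inequality $8b_3^2\ge\min(r/\ep^3,r^{-2})$.

\medskip
$\bullet$ {\bf Condition \eqref{sharp} holds and $q>0$.} Then $k/r\to+\infty$, and
$8a_i^2\ge8a_3^2\ge\min(k/r,\qep/r^2)\to+\infty$ for all $i$. So $\Theta^0=0$. By \eqref{ids},
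$\theta^a_i=1$ for $i\ne3$, and $\theta^b_3=\theta^a_3/\sqrt q$. Thus $\mathcal I$ is empty, and
part 3) of Theorem \ref{main} gives $j(\oz)=0$. Taking test functions with $j(z)=0$, we obtain
statements 1) and 2) of Corollary \ref{cor1}; for $q=+\infty$, the plate component of the limit
is zero. The strong convergences follow from part 2).

\medskip
$\bullet$ {\bf Condition \eqref{sharp} holds and $q=0$.} Then $r/\ep^3\to+\infty$, so that
$b_3\to+\infty$, $\theta^b_3=1$ and $3\notin\mathcal I$. Part 3) of Theorem \ref{main} gives
$\overline u^b_3(0)=0$, and \eqref{limab} gives statement 3) of Corollary \ref{cor1}. If
$g^{b\ep}$ converges strongly, then \eqref{lim1}, \eqref{lim2} are solved by $\oz=(0,\oz^b)$,
with a multiplier whose only nonzero component is $\lambda_3$. So $j(\oz)=0$, and part 2)
applies.

\medskip
$\bullet$ {\bf Proof of Corollary \ref{cor2}.} Here $\tep\le C\ep^2$. Hence $\tau=0$,
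$b_3^2\to\nu$, $b_i\to0$ for $i\ne3$, $a_i^2\to\kappa$ for $i\ge3$, and $a_1^2\sim k/r^3$. Set
$\sigma=\Theta^0\lambda$. For $i\ge3$ we have $\theta^0_i>0$, and the corresponding lines of
\eqref{lim2} read
\begin{equation}\label{crit}
\sqrt\kappa\,m_3(\oz^a)-\sqrt\nu\,\overline u^b_3(0)=(\bC_0\sigma)_3,\qquad
\sqrt\kappa\,m_i(\oz^a)=(\bC_0\sigma)_i\quad(i=4,5,6).
\end{equation}

If $q>0$, then $a_1\to+\infty$ by \eqref{ids}. So $m_\alpha(\oz^a)=0$ and $\sigma_\alpha=0$.
For finite $q$, we return to the unknown of \eqref{old} by dividing the plate components of
$\oz$ and $z$ by $\sqrt q$. Then \eqref{crit} gives
$(\sigma_3,\dots,\sigma_6)=\sqrt\kappa\,\bK j_0(\oz)$, and on $\Z_\natural$ the term
$\lambda\cdot j(z)$ becomes $\kappa\,\bK j_0(\oz)\cdot j_0(z)$. For $q=+\infty$ we have
$\nu=0$, and the same computation holds with $z^b=0$.

If $q=0$, then $\kappa=0$, and the beam carries no load in the limit. If $\kappa'=+\infty$,
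then $\sigma_\alpha=0$. If $\kappa'<+\infty$, the first two lines of \eqref{lim2} and the first
equation of \eqref{limab} give
\[
(\bC_0\sigma)_\alpha=\sqrt{\kappa'}\,m_\alpha(\oz^a)=-\kappa'(\bB\sigma)_\alpha.
\]
In both cases, \eqref{crit} yields $\sigma_3=-\sqrt\nu\,K_*\overline u^b_3(0)$. We conclude by
inserting $\theta^b_3\lambda_3=\sqrt\nu\,\sigma_3$ in the second equation of \eqref{limab}.

\medskip
$\bullet$ {\bf Necessity of \eqref{sharp}.} If \eqref{sharp} fails, then along a subsequence
$r/\ep^3$ and $k/r$ have finite limits, and $k/r^3$ has a limit. Choose $z_*$ in the space of
the relevant problem of Corollary \ref{cor2}, but not in the smaller space of Corollary
\ref{cor1}. Take zero volume and surface forces, and take $(g^{a\ep},g^{b\ep})$ equal to
\[
\big(A^ae^a(z^a_*),\,qA^be^b(z^b_*)\big),\qquad\big(A^ae^a(z^a_*),\,0\big),\qquad
\big(0,\,A^be^b(z^b_*)\big)
\]
in cases 1), 2), 3) respectively. Corollary \ref{cor2} applies along the subsequence. If the
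limit belonged to the space of Corollary \ref{cor1}, the junction term in its equation would
vanish, and the limit would be $z_*$. This contradicts the choice of $z_*$.

\section{Appendix}

\subsection{The symbol of the layer}

In this subsection, $\|\cdot\|$ is the norm of $L^2(-1,0)$, and $f'=(f_1,f_2)$ for $f\in\CC^3$.

\begin{lemma}\label{symbol}
(i) For all $t>0$, $n\in S^1$ and $v\in H^1(-1,0;\CC^3)$,
\[
t\|v_\alpha\|+\frac{t^2}{1+t}\|v_3\|+\frac t{1+t}\|\partial_3v\|+|W(t)v(0)|
\le C\|E_{tn}(v)\|.
\]
(ii) One has $|N(t,n)|\le C$ and $\operatorname{Re}(N(t,n)f\,|\,f)\ge C^{-1}|f|^2$.

\noindent(iii) The function $N$ is continuous on $(0,+\infty)\times S^1$. As $t\to+\infty$, it
has a limit for each $n$. As $t\to0$, it converges uniformly in $n$, and
\begin{equation}\label{N0}
(N(0,n)f\,|\,g)=(M(n)^{-1}f'\,|\,g')
+\frac{12}{M(n)n\cdot n}\Big(f_3+\frac\ii2n\cdot f'\;\Big|\;g_3+\frac\ii2n\cdot g'\Big).
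\end{equation}
\end{lemma}

\begin{proof}
(i) After a rotation, $n=(1,0)$. With $E=E_{tn}(v)$,
\[
E_{11}=\ii tv_1,\quad2E_{12}=\ii tv_2,\quad2E_{13}=\partial_3v_1+\ii tv_3,\quad
2E_{23}=\partial_3v_2,\quad E_{33}=\partial_3v_3.
\]
This bounds $tv_\alpha$, $\partial_3v_2$ and $\partial_3v_3$. Divide $(-1,0)$ into intervals
$I$ of equal length $l$, with $1/2\le(1+t)l\le1$. On each of them, take a nonnegative
$\varphi\in C^\infty_c(I)$ of integral $1$, with $\|\varphi\|\le Cl^{-1/2}$ and
$\|\partial_3\varphi\|\le Cl^{-3/2}$. Then
\[
\ii t\int\varphi v_3=2\int\varphi E_{13}+\int v_1\partial_3\varphi,\qquad
\Big\|v_3-\int\varphi v_3\Big\|_{L^2(I)}\le l\,\|E_{33}\|_{L^2(I)}.
\]
Hence $t\|v_3\|_{L^2(I)}\le C(1+tl+(tl)^{-1})\|E\|_{L^2(I)}$. Summing the squares, we obtain
the bound on $v_3$, and then the bound on $\partial_3v_1$. The bound on the trace follows from
$|v_i(0)|^2\le C(l^{-1}\|v_i\|^2+l\|\partial_3v_i\|^2)$. In particular, \eqref{ode} is well
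posed.

(ii) For $t\le1$, we parametrize $v$ by
\[
X=(tv_1(0),tv_2(0),t^2v_3(0))\in\CC^3,\qquad y=(2E_{13},2E_{23},E_{33})\in L^2(-1,0;\CC^3).
\]
Integrating $\partial_3v_3=y_3$ and $\partial_3v_\alpha=y_\alpha-\ii tn_\alpha v_3$, we see that
this correspondence is bijective, and that
\begin{equation}\label{param}
E_{tn}(v)=\ii\,n\odot(X'-\ii x_3X_3n)+y\odot\be_3+O(t\|y\|),\qquad W(t)v(0)=X+O(t|X|).
\end{equation}
For every $f$ and every $t>0$, there is a $\phi$ with $W(t)\phi(0)=f$ and
$\|E_{tn}(\phi)\|\le C|f|$. Indeed, take $y=0$ if $t\le1$, and
$\phi=\mathrm e^{tx_3}W(t)^{-1}f$ if $t>1$. Using this $\phi$ in \eqref{ode}, we get
$|f|\le C\|E_{tn}(v)\|$. Using $\phi=v$, we get
$\|E_{tn}(v)\|^2\le C\operatorname{Re}(N(t,n)f\,|\,f)$. With (i), these two inequalities give
(ii).

(iii) For $t>0$, the data of \eqref{ode} depend continuously on $(t,n)$, and so does its
solution. By \eqref{param}, in the variables $(X,y)$ they converge in norm as $t\to0$, uniformly
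in $n$, and the limit form is coercive. Hence $N(t,n)f$ tends uniformly to the component $X$ of
the solution of the limit problem. In that problem, the elimination of $y$ replaces $A^b$ by
$A^0$. With $X^m=X'+\frac\ii2X_3n$, what remains is
\[
(M(n)X^m\,|\,\tilde X^m)+\frac{M(n)n\cdot n}{12}(X_3\,|\,\tilde X_3)
=(f'\,|\,\tilde X^m)+\Big(f_3+\frac\ii2n\cdot f'\;\Big|\;\tilde X_3\Big)
\]
for all $(\tilde X^m,\tilde X_3)\in\CC^3$. This gives \eqref{N0}.

For $t\ge1$, let $w^t(y_3)=\sqrt t\,v(y_3/t)$ on $(-t,0)$. Then
\[
\int_{-t}^0\big(A^bE_n(w^t)\,|\,E_n(\phi)\big)\,dy_3=\big(f\,|\,t^{-1/2}W(t)\phi(0)\big),\qquad
N(t,n)f=t^{-1/2}W(t)w^t(0),
\]
and $t^{-1/2}W(t)$ tends to the identity as $t\to+\infty$. After this change of variable, (i)
gives $\|\phi\|_{H^1(-t,0)}\le C\|E_n(\phi)\|_{L^2(-t,0)}$ uniformly in $t\ge1$, hence also on
the half-line. So the $H^1$ norms of the $w^t$ are bounded. Every local weak limit belongs to
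$H^1(-\infty,0)$ and solves the corresponding problem on the half-line, whose solution is
unique. Thus $w^t(0)$ converges.
\end{proof}

\subsection{The spaces of tractions}

We use the following classical fact \cite[Theorem 3.29]{Mc}: for every real $h$,
$C^\infty_c(\oma)$ is dense in the space of the elements of $H^h(\R^2)$ that are supported in
$\overline{\oma}$.

\begin{lemma}\label{tractions}
(i) For every traction $p$, uniformly in $\tau\in[0,1]$,
\[
\|\widehat p\|_{C^2(|\eta|\le1)}\le C\|p\|_{H^{-2}},\qquad
\|p\|_{H^{-2}}\le C\|Z_\tau\widehat p\|_{L^2(|\eta|>1)}.
\]
(ii) For $|\eta|\le1$, with $R_i=R_i(p)$ and uniformly in $\tau$,
\begin{equation}\label{taylor}
Z_\tau\widehat p=\Big(\frac{s^{1/2}}{|\eta|}R_1,\ \frac{s^{1/2}}{|\eta|}R_2,\
\frac{s^{3/2}}{|\eta|^2}\big(R_3+\ii\eta_1R_4+\ii\eta_2R_5\big)\Big)+O(\|p\|_{H^{-2}}).
\end{equation}
(iii) The space $P_\tau$ is complete for the norm $\|Z_\tau\widehat p\|_{L^2}$. The map $R$ is
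continuous on it, with range $\R^6$ if $\tau=0$ and the sixth axis if $\tau>0$. The space
$(L^2(\oma))^3\cap\ker R$ is dense in $P^0_\tau$.
\end{lemma}

\begin{proof}
(i) The derivatives of $\widehat p$ are values of $p$ on smooth functions, which may be cut off
outside a neighbourhood of $\overline{\oma}$. This gives the first inequality.

For $|\eta|\ge1$, the diagonal entries of $Z_\tau$ are at least $|\eta|^{-2}$. If the second
inequality failed, there would be tractions $p_l$ of norm $1$ in $H^{-2}$ with
$|\eta|^{-2}\widehat{p_l}\to0$ in $L^2(|\eta|>1)$. The Fourier transform of a weak limit is
analytic and vanishes for $|\eta|>1$, so $p_l\rightharpoonup0$. Then $\widehat{p_l}\to0$
uniformly on the unit disc. Hence $\|p_l\|_{H^{-2}}\to0$, a contradiction.

(ii) This is Taylor's formula at $\eta=0$, together with $s\le1$.

(iii) Let $\mathcal H$ be the space of the tractions in $(H^{-1/2})^3$ if $\tau<1$, and in
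$(H^{-1})^2\times H^{-2}$ if $\tau=1$. By (i) and the behaviour of $Z_\tau$ at infinity,
$\|Z_\tau\widehat p\|_{L^2(|\eta|>1)}$ is equivalent to the norm of $\mathcal H$. By (ii),
$\|Z_\tau\widehat p\|_{L^2(|\eta|<1)}\le C\|p\|_{H^{-2}}$ if $\tau=0$, or if
$R_1=\dots=R_5=0$. So $P_0=\mathcal H$ and, for $\tau>0$, $P_\tau$ is the closed subspace of
$\mathcal H$ defined by these five conditions, with an equivalent norm.

The tractions $p^i$ of Section 5.1 give the range of $R$. Finally, if $p\in P^0_\tau$, take
$\varphi_l\in(C^\infty_c(\oma))^3$ tending to $p$ in $\mathcal H$. Then
$\varphi_l-\sum_iR_i(\varphi_l)p^i$ belongs to $(L^2(\oma))^3\cap\ker R$ and tends to $p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} D. Blanchard, G. Griso, Asymptotic behavior of a structure made by a plate and a
straight rod, {\em Chin. Ann. Math. Ser. B} 34 (2013); arXiv:1107.5283.

\bibitem{BuCN} R. Bunoiu, G. Cardone, S.A. Nazarov, Scalar boundary value problems on junctions
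of thin rods and plates. I. Asymptotic analysis and error estimates, arXiv:1403.6029.

\bibitem{BCN} G. Buttazzo, G. Cardone, S.A. Nazarov, Thin elastic plates supported over small
areas. I. Korn's inequalities and boundary layers, arXiv:1507.03903; II. Variational-asymptotic
models, arXiv:1601.04912.

\bibitem{CLM} J. Casado-D\'{\i}az, M. Luna-Laynez, F. Murat, Asymptotic behavior of an elastic
beam fixed on a small part of one of its extremities, {\em C. R. Acad. Sci. Paris, Ser. I} 338
(2004), 975--980.

\bibitem{Ci} P.G. Ciarlet, {\em Plates and Junctions in Elastic Multi-Structures: An Asymptotic
Analysis}, Masson, Paris, 1990.

\bibitem{GMnote} A. Gaudiello, R. Monneau, J. Mossino, F. Murat, A. Sili, On the junction of
elastic plates and beams, {\em C. R. Acad. Sci. Paris, Ser. I} 335 (2002), 717--722.

\bibitem{GM} A. Gaudiello, R. Monneau, J. Mossino, F. Murat, A. Sili, Junction of elastic plates
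and beams, {\em ESAIM Control Optim. Calc. Var.} 13 (2007), 419--457. Statements are quoted with
the numbering of the preliminary version, arXiv:math/0309024.

\bibitem{KMM} V. Kozlov, V. Maz'ya, A. Movchan, {\em Asymptotic Analysis of Fields in
Multi-Structures}, Oxford University Press, 1999.

\bibitem{Le} H. Le Dret, {\em Probl\`emes variationnels dans les multi-domaines}, Masson, Paris,
1991.

\bibitem{Mc} W. McLean, {\em Strongly Elliptic Systems and Boundary Integral Equations},
Cambridge University Press, 2000.

\bibitem{MS} F. Murat, A. Sili, Comportement asymptotique des solutions du syst\`eme de
l'\'elasticit\'e lin\'earis\'ee anisotrope h\'et\'erog\`ene dans des cylindres minces,
{\em C. R. Acad. Sci. Paris, Ser. I} 328 (1999), 179--184.

\bibitem{Na1} S.A. Nazarov, Weighted anisotropic Korn's inequality for a junction of a plate and
a rod, {\em Sb. Math.} 195 (2004), 553--583.

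\bibitem{Na2} S.A. Nazarov, Deformation of a thin elastic plate with a fixed edge and attached
rods. Part 1: The static problem, {\em Sibirsk. Mat. Zh.} 66 (2025), 481--505.

\end{thebibliography}

\end{document}
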